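# A short proof of the exponential removal lemma for induced 4-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner and Shapira proved that an $n$-vertex graph that is $\varepsilon$-far from being induced $C_4$-free contains at least $n^4/2^{(1/\varepsilon)^c}$ induced copies of $C_4$. We give a short, self-contained proof. It uses only double counting and the inequalities of Markov and Cauchy–Schwarz. It also improves the exponent from $O(\varepsilon^{-36}\log(1/\varepsilon))$ to $O(\varepsilon^{-2}\log(1/\varepsilon))$.

## 1. Introduction

Call an induced 4-cycle a *square*, and write $s(G)$ for the number of squares in a graph $G$. An *edit* adds or deletes one edge. An $n$-vertex graph is *$\varepsilon$-far* from a property if at least $\varepsilon n^2$ edits are needed to give it that property.

### Previous results

The induced removal lemma of Alon, Fischer, Krivelevich and Szegedy [2] implies that a graph $\varepsilon$-far from being square-free has at least $\delta(\varepsilon)n^4$ squares, for some $\delta(\varepsilon)>0$. The general bound on $1/\delta$, due to Conlon and Fox [7], is of tower type. Alon and Shapira [5] and Alon and Fox [4] decided whether a polynomial bound holds for every forbidden induced subgraph except $C_4$ and its complement. For $C_4$, Gishboliner and Shapira proved the following.

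**Theorem A** ([9, Theorem 1.1]). *There is an absolute constant $c$ such that every $n$-vertex graph that is $\varepsilon$-far from being square-free has at least $n^4/2^{(1/\varepsilon)^c}$ squares.*

To my knowledge, theirs is the only previous proof. Its parameters give $2^{-O(\varepsilon^{-36}\log(1/\varepsilon))}n^4$ squares. It builds a two-level system of homogeneous partitions and relies on three outside theorems:

- the clique tester of Goldreich, Goldwasser and Ron [10];
- the theorem of Gyárfás, Hubenko and Solymosi on large cliques in square-free graphs [11];
- the bipartite removal lemma of Alon, Fischer and Newman [3].

### What is new

We prove the following without any of these tools.

**Theorem 1.** *Let $k\ge4$ be an integer, and let $G$ be an $n$-vertex graph with $s(G)\le k^{-37k}n^4$. Then $G$ can be made square-free with fewer than $20n^2/\sqrt k$ edits.*

To deduce Theorem A, let $G$ be $\varepsilon$-far from square-free and take $k=\lceil400/\varepsilon^2\rceil$. Theorem 1 gives
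$$s(G)>k^{-37k}n^4=2^{-O(\varepsilon^{-2}\log(1/\varepsilon))}n^4 .$$
Necessarily $\varepsilon<1/2$, so $k\le\varepsilon^{-11}$ and $37k\log_2k\le407\varepsilon^{-12}\le\varepsilon^{-21}$. Thus Theorem A holds with $c=21$ for all $n$ and $\varepsilon$, and with any $c>2$ when $\varepsilon$ is small enough.

The simplification comes from two elementary lemmas.

- Lemma 2 finds near-cliques by greedily deleting vertices. It replaces both [10] and [11], and it also repairs the edges leaving the near-cliques.
- Lemma 3 repairs a union of few cliques using a single partition, defined by rounding degrees. It replaces [3] and all of Section 2 of [9].

We do not settle the conjecture of [9] that a polynomial bound holds.

### Ideas taken from earlier work

The overall plan comes from [9]: split the graph into near-cliques and a sparse remainder, then make the neighbourhood of each remaining vertex a clique. The square-free case of Lemma 2 is also implicit there. Its proof here is a counting version of the easy fact that a graph with maximum degree $\Delta$ and no induced $2K_2$ has at most $2\Delta^2$ edges (see [6] for the sharp bound).

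We use counting versions of two other known facts about square-free graphs. The common neighbours of two non-adjacent vertices form a clique [11], and the edges between two cliques are determined by the degrees [1, 9]. Counting the non-edges in a neighbourhood, as in (2) below, appears in de Joannis de Verclos's work on chordal graphs [8]. Choosing random representatives of the parts of a partition is a standard device, used for example in [2, 9].

### Notation

A *non-edge* is an unordered pair of distinct non-adjacent vertices, and $m_G(U)$ is the number of non-edges of $G$ inside $U$. We write $N(x)$ for the neighbourhood of $x$, and $N[x]=N(x)\cup\{x\}$. Every square has exactly two non-edges. A non-edge $uv$ forms a square with each non-edge inside $N(u)\cap N(v)$.

## 2. Two lemmas

**Lemma 2.** *Let $G$ be a graph and $U\subseteq V(G)$. One can delete at most $4\sqrt{m_G(U)}$ vertices from $U$ so that at most $2\sqrt{s(G)}$ non-edges remain in it. In particular, if $G$ is square-free then what remains is a clique.*

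*Proof.* Suppose that $m=m_G(U)>2\sqrt{s(G)}$. Let $\Delta$ be the largest number of non-edges of $U$ at a single vertex.

Fix a non-edge $uv$ in $U$. At most $2\Delta$ vertices of $U$, including $u$ and $v$, lie outside $N(u)\cap N(v)$. These vertices meet at most $2\Delta^2$ non-edges of $U$, and every other non-edge of $U$ forms a square with $uv$. Summing over $uv$ gives
$$m(m-2\Delta^2)\le2s(G)<m^2/2,$$
so $\Delta>\sqrt m/2$. Deleting a vertex that lies in $\Delta$ non-edges of $U$ therefore lowers $\sqrt{m_G(U)}$ by
$$\sqrt m-\sqrt{m-\Delta}\ \ge\ \frac{\Delta}{2\sqrt m}\ >\ \frac14 .$$
Repeat this as long as more than $2\sqrt{s(G)}$ non-edges remain. The process stops after at most $4\sqrt m$ deletions. ∎

**Lemma 3.** *Let $k\ge4$, and let $F$ be a graph on at most $n$ vertices whose vertex set is partitioned into cliques $X_1,\dots,X_k$, some possibly empty. If $s(F)\le k^{-17k}n^4$, then $F$ can be made square-free with at most $5n^2/k$ edits.*

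*Proof.* Put two vertices in the same *class* if they lie in the same $X_i$ and have the same rounded degrees
$$\left\lfloor\frac{|N[x]\cap X_j|}{n/k^2}\right\rfloor,\qquad j=1,\dots,k .$$
There are at most $k(k^2+1)^k\le k^{3k}$ classes. Let $t=k^{-4k}n$, so that $s(F)\le t^4/4$. Call a class *large* if it has at least $t$ vertices, and *small* otherwise. The small classes contain at most $k^{3k}t\le n/k$ vertices in total.

*Vertices of a large class have almost the same neighbours.* Let $x,x'$ be independent uniformly random vertices of a large class $P$. We claim that
$$\mathbb E\,\bigl|N[x]\,\triangle\,N[x']\bigr|\le 2n/k. \tag{1}$$
Fix $j$, and put
$$A=X_j\cap(N[x]\setminus N[x']),\qquad B=X_j\cap(N[x']\setminus N[x]).$$
By the definition of a class, $|A|$ and $|B|$ differ by at most $n/k^2$. Since $P$ and $X_j$ are cliques, any $a\in A$ and $b\in B$ give a square $xabx'$ that meets $P$ exactly in $\{x,x'\}$. Each square arises from at most two tuples $(x,x',a,b)$, so
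$$\mathbb E\,|A||B|\le 2s(F)/|P|^2\le t^2/2 .$$
Hence
$$\mathbb E\,(|A|+|B|)^2=\mathbb E\,(|A|-|B|)^2+4\,\mathbb E\,|A||B|\le (n/k^2)^2+2t^2\le(2n/k^2)^2 .$$
By Cauchy–Schwarz, $\mathbb E(|A|+|B|)\le2n/k^2$. Summing over $j$ proves (1).

*The repair.* Independently for each large class $P$, choose a uniformly random representative $r_P\in P$. Define a graph $H$ on $V(F)$ as follows.

- Vertices of small classes become isolated. This takes at most $n^2/k$ edits.
- Each large class remains a clique.
- Distinct large classes $P,Q$ are completely joined if $r_Pr_Q$ is an edge of $F$. Otherwise there are no edges between them.

A square contains no isolated vertex and no two vertices with the same closed neighbourhood. So a square of $H$ meets four different large classes, whose representatives form a square of $F$. Therefore $H$ contains a square with probability at most $s(F)/t^4\le1/4$.

*The cost.* For $x$ in a large class $P$, put $D(x)=N[x]\,\triangle\,N[r_P]$, with neighbourhoods taken in $F$. Let $P,Q$ be distinct large classes, and let $x\in P$ and $z\in Q$. Comparing the three pairs $xz$, $r_Pz$ and $r_Pr_Q$ shows that $xz$ is edited only if $z\in D(x)$ or $r_P\in D(z)$. The vertex $r_P$ is uniform in $P$ and independent of $D(z)$. So the expected number of edits between $P$ and $Q$ is at most
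$$\sum_{x\in P}\mathbb E\,|D(x)\cap Q|+\sum_{z\in Q}\mathbb E\,|D(z)\cap P| .$$
Sum over the unordered pairs $\{P,Q\}$. By (1), the expected number of edits between large classes is at most
$$\sum_{P\text{ large}}\ \sum_{x\in P}\mathbb E\,|D(x)|\ \le\ \sum_{P\text{ large}}|P|\cdot\frac{2n}k\ \le\ \frac{2n^2}k .$$
By Markov's inequality, the number of these edits exceeds $4n^2/k$ with probability at most $1/2$. Since $1/4+1/2<1$, some choice of representatives gives a square-free $H$ with at most $5n^2/k$ edits in all. ∎

## 3. Proof of Theorem 1

In this section all neighbourhoods are taken in $G$. Let $M=k^{-18k}n^2$, so that $s(G)\le M^2/4$. Call a set $U$ a *near-clique* if $m_G(U)\le M$.

Take a maximal family of disjoint near-cliques, each with at least $n/k$ vertices. It has at most $k$ members. Let $X$ be their union, and let $Y=V(G)\setminus X$. By maximality,
$$\text{every near-clique contained in $Y$ has fewer than $n/k$ vertices.}\tag{$*$}$$

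**Step 1: repairing $X$.** Add at most $kM$ edges to $G[X]$ to turn each member of the family into a clique, and call the result $F$. Each added edge lies in at most $n^2/2$ sets of four vertices, so
$$s(F)\le s(G)+kMn^2/2\le kMn^2\le k^{-17k}n^4 .$$
By Lemma 3, there is a square-free graph $H$ on $X$ that differs from $G[X]$ in at most $kM+5n^2/k\le6n^2/k$ pairs.

**Step 2: neighbourhoods of vertices in $Y$ have few non-edges.** For $y\in Y$, put $g(y)=m_G(N(y))$ and $h(y)=m_H(N(y)\cap X)$. By double counting,
$$\sum_{y\in Y}g(y)=\sum_{uv\text{ a non-edge of }G}|N(u)\cap N(v)\cap Y| .$$
Suppose the term for $uv$ is at least $n/k$. By $(*)$, the set $N(u)\cap N(v)\cap Y$ then contains more than $M$ non-edges, so $uv$ lies in more than $M$ squares. Hence there are at most $2s(G)/M\le M/2$ such terms, and
$$\sum_{y\in Y}g(y)\le\frac{n^2}2\cdot\frac nk+\frac M2\cdot n\le\frac{n^3}k. \tag{2}$$
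By Step 1 we have $h(y)\le g(y)+6n^2/k$, so also
$$\sum_{y\in Y}h(y)\le\frac{7n^3}k. \tag{3}$$

**Step 3: repairing $Y$.** For each $y\in Y$, apply Lemma 2 twice.

- In the square-free graph $H$, deleting at most $4\sqrt{h(y)}$ vertices from $N(y)\cap X$ leaves a clique $K_y$ of $H$, possibly empty.
- In $G$, deleting at most $4\sqrt{g(y)}$ vertices from $N(y)\cap Y$ leaves a near-clique, because $2\sqrt{s(G)}\le M$. By $(*)$, this near-clique has fewer than $n/k$ vertices.

Together these give
$$|N(y)\setminus K_y|\le n/k+4\sqrt{g(y)}+4\sqrt{h(y)} .$$

Let $G'$ be the graph on $V(G)$ that equals $H$ on $X$ and in which each $y\in Y$ has neighbourhood exactly $K_y$. A vertex whose neighbourhood is a clique lies in no square. Since $H$ is square-free, so is $G'$.

By Cauchy–Schwarz, (2) and (3), the number of edits from $G$ to $G'$ is at most
$$\frac{6n^2}k+\sum_{y\in Y}|N(y)\setminus K_y|\ \le\ \frac{7n^2}k+\frac{(4+4\sqrt7)\,n^2}{\sqrt k}\ <\ \frac{20n^2}{\sqrt k},$$
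where the last inequality uses $k\ge4$. This proves Theorem 1, and with it Theorem A. ∎

## 4. A remark on chordal graphs

The same proof gives the companion result [9, Theorem 1.2] on chordal graphs, that is, graphs with no induced cycle of length at least 4. For this property a polynomial bound is known, by a much longer argument [8].

**Proposition 4.** *Let $k\ge4$ be an integer. If an $n$-vertex graph $G$ has at most $k^{-37k^2}n^\ell$ induced $\ell$-cycles for each $4\le\ell\le2k$, then $G$ can be made chordal with fewer than $20n^2/\sqrt k$ edits.*

*Proof.* Run Section 3 with $M=k^{-18k^2}n^2$. All the estimates there remain valid. An induced cycle of length at least 4 has at most two vertices in any clique, so $F$ has no induced cycle longer than $2k$. For $4\le\ell\le2k$, the number of induced $\ell$-cycles in $F$ is at most
$$k^{-37k^2}n^\ell+kMn^{\ell-2}/2\ \le\ k^{-17k^2}n^\ell\ \le\ t^\ell/(8k),$$
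where $t=k^{-4k}n$ as in Lemma 3. So, in that lemma's proof, the representatives induce a chordal graph with probability at least $3/4$.

An induced cycle of length at least 4 contains neither two vertices with the same closed neighbourhood nor a vertex whose neighbourhood is a clique. Hence $H$ can be chosen chordal at the same cost, and then $G'$ is chordal too. ∎

Taking $k=\lceil400/\varepsilon^2\rceil$ shows that a graph $\varepsilon$-far from chordal has at least $2^{-O(\varepsilon^{-4}\log(1/\varepsilon))}n^\ell$ induced $\ell$-cycles for some $4\le\ell\le O(\varepsilon^{-2})$.
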